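# A short proof of the two-round Ramsey threshold for triangles

Claude

*Autonomous unpublished manuscript*

**Abstract.** Alon, Morris and Samotij determined how many random edges must be added to $G(n,p)$ before a red/blue colouring chosen in advance can no longer be extended without a monochromatic triangle. We give a short, elementary proof of their theorem at full strength. It uses no hypergraph containers and no discharging, and it treats balanced and unbalanced colourings together.

## 1. Introduction

A *colouring* is a red/blue colouring of the edges of a graph. It is *valid* if it has no monochromatic triangle. In the two-round game, a player sees $G_1\sim G(n,p)$ and colours it. Then an independent graph $G_2\sim G(n,q)$ on the same vertex set $V$ is revealed. The player wins if the colouring *extends*, meaning that it is the restriction of a valid colouring of $G_1\cup G_2$. We write $f\ll g$ for $f=o(g)$, and a.a.s. for "with probability $1-o(1)$".

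Friedgut, Kohayakawa, Rödl, Ruciński and Tetali [3] introduced the game. They showed that the player a.a.s. loses if $p=\Theta(n^{-1/2})$ and $q\gg n^{-2}$, or if $p=\Theta(n^{-2/3})$ and $q\gg n^{-2/3}$. Conlon, Das, Lee and Mészáros [2] generalised the first result to strictly 2-balanced graphs. Alon, Morris and Samotij [1] found the threshold at intermediate densities.

**Theorem 1** ([1]). *Let*
$$
\hat q=\begin{cases} n^{-3}p^{-7/2} & \text{if } n^{-2/3}\ll p\ll n^{-3/5}\quad\text{(the lower range)},\\ n^{-6}p^{-8} & \text{if } n^{-3/5}\ll p\ll n^{-1/2}\quad\text{(the upper range)}.\end{cases}
$$

*(a) If $q\ll\hat q$, there is a rule for colouring $G_1$, depending only on $G_1$, such that a.a.s. the colouring extends.*

*(b) If $q\gg\hat q$, then a.a.s. $\max_\varphi \Pr(\varphi\text{ extends}\mid G_1)=o(1)$, where the maximum is over all colourings $\varphi$ of $G_1$.*

### What is new

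To our knowledge, the proof in [1] is the only previous one. Our contribution is a simpler proof, in which three short arguments replace its difficult parts.

1. **Peeling.** For (a) in the lower range, [1] proves a structure theorem for "collages" and colours them by a six-stage discharging procedure with a case analysis. We use one peeling rule and a first-moment bound (Section 2).

2. **One counting lemma.** For (b), [1] uses hypergraph containers for balanced colourings. For unbalanced colourings it uses two separate analyses by Janson's inequality, each requiring a carefully chosen subgraph of the red graph. We use one lemma for all colourings in both ranges (Lemma 7).

3. **One search.** Near $p=n^{-3/5}$, [1] avoids a logarithmic loss by a union bound over multi-stage "stamps", supported by a matching version of Janson's inequality. We query pairs one at a time and need only a binomial estimate (Proposition 8).

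Several ideas are inherited. The greedy second-round strategy is from [3, 1]. From [1] we also take the two local obstructions to extension, the use of $K_{2,t}$ to control multiplicities, and the idea of growing the red graph from the triangles. Growing a subgraph by regular and degenerate steps is standard; see [10, 1]. Lemma 6 is a variant of the Kleitman–Winston argument [6], with close relatives in [4, 9]. The union bound over colourings of an exposed subgraph goes back to Rödl and Ruciński [11]. The query viewpoint is in the spirit of Krivelevich and Sudakov [7].

### Tools and notation

Besides the inequalities of Markov and Chebyshev, we use three classical facts, all also used in [1].

- **Łuczak–Ruciński–Voigt** [8]. There is $c>0$ such that $G(n,p)$ a.a.s. has a valid colouring if $p\le cn^{-1/2}$.
- **Chernoff's inequality** [5, Corollary 2.3]. If $X$ is binomial with mean $\mu$ and $0<\eta\le1$, then $\Pr(|X-\mu|\ge\eta\mu)\le 2e^{-\eta^2\mu/3}$.
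- **Janson's inequality** [5, Theorem 2.14], which we need only for counting triangles. Let $X$ count the members of a family of subgraphs of $K_n$ that are present in $G(n,p)$, and let $\mu=\mathbb EX$. Let $\bar\Delta$ be the expected number of ordered pairs of present members, not necessarily distinct, that share an edge. Then $\Pr(X\le\mu/2)\le e^{-\mu^2/(8\bar\Delta)}$.

Throughout,
$$d=n^2p^3,\qquad \lambda=n^3p^5 .$$
In both ranges $d\to\infty$ and $np^2\to0$. In the lower range $\lambda\to0$, and in the upper range $\lambda\to\infty$. We assume that $n$ is large. Asymptotic estimates are uniform over the colourings and vertex sets under discussion.

A *cherry* is a path with two edges, and its *base* is the pair of its ends. In a coloured graph, a pair is *dangerous* if it is the base of both a red cherry and a blue cherry. If $G_2$ contains a dangerous pair of the coloured graph $G_1$, the colouring does not extend.

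## 2. Proof of Theorem 1(a)

### 2.1 The second round

Call a colouring *tidy* if it is valid and every red edge lies in a triangle. Call the edges of $G_2\setminus G_1$ *new*.

A *sun* consists of a triangle $T$ and, for each edge of $T$, a cherry with that base and with centre outside $T$. The centres may coincide, so the numbers of vertices and edges of a sun are $(6,9)$, $(5,8)$ or $(4,6)$.

**Lemma 2.** *If a tidy colouring of $G_1$ does not extend, then $G_1\cup G_2$ contains a sun that either has at least two new edges, or has exactly one new edge, which is a dangerous pair.*

*Proof.* Colour the new edges one by one, using blue unless this creates a blue triangle. Since the colouring does not extend, we obtain a red triangle $T$, and $T$ has a new edge. Each new edge of $T$ is the base of a blue cherry. Each other edge of $T$ lies in a triangle of $G_1$, which is not $T$. This gives a sun. If it has just one new edge, that edge is the base of a red and a blue cherry of $G_1$. ∎

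Let $q\ll\hat q$. Since $\hat q/p$ equals $d^{-3/2}$ or $d^{-3}$, we have $q\le p$. For $j\in\{1,2\}$, the expected number of suns with at least $j$ new edges is therefore
$$
O\big((n^6p^9+n^5p^8+n^4p^6)(q/p)^j\big)=O(n^6p^{9-j}q^j). \tag{1}
$$

In the upper range, take a valid colouring of $G_1$, which a.a.s. exists, and recolour blue every edge that lies in no triangle. The result is tidy, and (1) is $o(1)$ for $j=1$. This proves (a) in the upper range.

In the lower range, (1) is $o(1)$ for $j=2$. It remains to find a tidy colouring of $G=G_1$ whose dangerous pairs are a.a.s. all missed by $G_2$.

### 2.2 The first round in the lower range

Initially all triangles of $G$ are *live*. An edge is *live* if it lies in a live triangle. A *link at an edge $vx$* is a 4-cycle $vxwy$ of $G$ together with a live triangle $vyz$. Either end of the edge may play the role of $v$, and $z$ may equal $x$ or $w$.

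> **Peeling.** While some live edge has no link, colour the first such edge red and kill all triangles containing it.

When peeling stops, colour the live edges according to a fixed valid colouring of $G$, which a.a.s. exists. Colour all remaining edges blue. Call a pair of vertices *suspect* if, when peeling stops, both lie in one link at a live edge.

**Lemma 3.** *This colouring is tidy, and every dangerous pair is suspect.*

*Proof.* Every red edge lies in a triangle, and no surviving triangle is monochromatic. Consider a triangle $vxw$ that was killed when $vx$ was peeled. Its other edges were uncoloured at that time. If $vw$ had been in a second live triangle $vwy$, that triangle and the cycle $vxwy$ would have formed a link at $vx$. So $vw$ ceased to be live, and it ends up blue. Hence the colouring is tidy.

Now let $xvy$ be a red cherry and $xwy$ a blue one. Suppose that at least one of $vx,vy$ was peeled, say $vx$ first. A red edge is live until it is coloured, so $vy$ was live at that time. Then $vxwy$ gave a link at $vx$, a contradiction. Thus both edges are live when peeling stops, and $xy$ is suspect. ∎

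**Lemma 4.** *In the lower range, the expected number of suspect pairs is $O(n^5p^7)$.*

*Proof.* Here "live" refers to the end of peeling, so every live edge has a link. Call an edge of a subgraph $H\subseteq G$ *free* if it is live and lies on no 4-cycle of $H$. We grow $H$ in steps. Each step selects a free edge $e=vx$ and adds a link at $e$, labelled as above.

Suppose that a step adds $a$ vertices and $b$ edges, and call $n^ap^b$ its *weight*. Since $e$ was free, $b\ge1$. A link has minimum degree 2, and the only possible adjacent pair of degree-2 vertices is $x,w$. As $x$ is already in $H$, it follows that $b\ge2a$ whenever $a\le2$. There are thus three kinds of step.

- *Regular:* $(a,b)=(3,5)$, of weight $\lambda$. The only 4-cycle created is $vxwy$. So $e$ is the only free edge lost, and $yz$ and $vz$ are free.
- *Light:* $(a,b)=(1,2)$, of weight $np^2$. This adds a cherry whose centre was outside $H$, and at most two free edges are lost. Indeed, each 4-cycle created uses an old cherry with the same base. If there are several such cherries, their edges were already not free.
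- *Heavy:* any other step. Its weight is at most $\max\{p,\,np^3,\,n^2p^4\}=(np^2)^2$.

Given a suspect pair, take a link containing it, at a live edge $e$. Start with $H$ equal to a live triangle containing $e$, and add this link as the first step. After a regular step, always select $yz$ next. Stop after the first heavy step or the second light step.

We begin with three free edges, so a free edge is always available until we stop. We do stop, since every step adds an edge of $G$. The final graph $H$ contains both vertices of the suspect pair.

Regard the history of this process as a sequence of subgraphs of $K_n$. A history ending in $H$ can occur only if $H\subseteq G$, which has probability $p^{e(H)}$. We sum this probability over all possible histories with $k$ regular steps. Such a history has one or two other steps, so $H$ has $O(k+1)$ vertices and edges.

- The initial triangle, with its selected edge, contributes at most $n^3p^3$.
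- Given $e$, a regular step is specified by an end of $e$ and three further vertices. It contributes at most $2\lambda$.
- For the other steps, there are $(k+2)^{O(1)}$ choices for their positions, the shapes of their links, the way these links meet the current graph, and the edge selected next. The vertices and edges they add contribute at most the product of their weights, which is at most $(np^2)^2$.

Each history accounts for $O((k+1)^2)$ pairs. The expected number of suspect pairs is therefore at most
$$
\sum_{k\ge0}(k+2)^{O(1)}\,n^3p^3\,(2\lambda)^k\,(np^2)^2=O(n^5p^7). \qquad ∎
$$

The probability that $G_2$ contains a suspect pair is $O(n^5p^7q)=o(n^2p^{7/2})=o(1)$. With Lemmas 2 and 3 and estimate (1), this completes the proof of (a).

## 3. Tools for Theorem 1(b)

From now on $G=G_1$. We need only consider valid colourings, since no others extend. Fix a partition of $V$ into parts $V_0,V_1,V_2,V_3$ of sizes as equal as possible.

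### 3.1 Standard properties

**Lemma 5.** *Fix $\varepsilon\in(0,1)$ and let $n^{-2/3}\ll p\ll n^{-1/2}$. A.a.s. $G$ has the following properties.*

- **(P1)** *Every vertex has $(1/4+o(1))np$ neighbours in each $V_i$.*
- **(P2)** *Every set of at least $\varepsilon n$ vertices spans at least $\varepsilon^2n^2p/4$ edges and at least $\varepsilon^3n^3p^3/20$ edge-disjoint triangles. Hence it spans at least $\varepsilon^3n^3p^3/20$ red edges in every valid colouring.*
- **(P3)** *If every vertex of a set $Z$ marks at least $\varepsilon np$ of its neighbours, then $\Omega(\min\{|Z|np,\,n\})$ distinct vertices are marked.*
- **(P4)** *Any $N$ cherries have at least $N/4-o(n^6p^8)$ distinct bases.*
- **(P5)** *If $p=O(n^{-4/7})$, any two vertices have at most $14$ common neighbours.*

*Proof.* Chernoff's inequality and a union bound give (P1) and the edge count in (P2).

The number of triangles in a fixed set of at least $\varepsilon n$ vertices has mean $\mu\ge(1-o(1))\varepsilon^3n^3p^3/6\gg n$, and $\bar\Delta\le\mu(1+3np^2)\le2\mu$. By Janson's inequality, a.a.s. every such set spans at least half its expected number of triangles. The expected number of pairs of distinct triangles sharing an edge is $O(n^4p^5)=o(n^3p^3)$. Discarding one triangle from each such pair gives (P2).

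For (P3), put $\eta=\varepsilon/4$. By passing to a subset, we may assume that $1\le|Z|\le\eta/p$. The number of vertices outside $Z$ with a neighbour in $Z$ is binomial with mean
$$(n-|Z|)\big(1-(1-p)^{|Z|}\big)\ge(1-\eta)|Z|np .$$
It is below $(1-2\eta)|Z|np$ with probability $e^{-\Omega(|Z|np)}\le n^{-2|Z|}$, so a.a.s. this happens for no $Z$. By (P1), each vertex of $Z$ fails to mark at most $(1-3\eta)np$ of its neighbours. So at least $\eta|Z|np$ vertices are marked.

A pair with $j$ common neighbours is the base of $j\le4+\binom j5$ cherries. The sum of $\binom j5$ over all pairs counts copies of $K_{2,5}$ and has mean at most $n^7p^{10}=o(n^6p^8)$. This gives (P4).

Finally, if $p=O(n^{-4/7})$, the expected number of copies of $K_{2,15}$ is at most $n^{17}p^{30}=o(1)$. This gives (P5). ∎

We use these properties for finitely many fixed values of $\varepsilon$.

### 3.2 Sparse subsets of locally dense graphs

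Call a graph on at most $n$ vertices *$(\varepsilon,D)$-dense* if every set of at least $\varepsilon n$ of its vertices induces a subgraph of maximum degree at least $D$. In such a graph, for every vertex set $A$,
$$
\text{fewer than $\varepsilon n$ vertices of $A$ have fewer than $D$ neighbours in $A$.} \tag{2}
$$
This follows by applying the definition to the set of those vertices.

**Lemma 6.** *Let $0<\varepsilon<1$ and $m\ge8n/D$. In an $(\varepsilon,D)$-dense graph, at most $(2\sqrt\varepsilon\,n)^m/m!$ sets of $m$ vertices span fewer than $Dm^2/(32n)$ edges.*

*Proof.* Put $h=Dm/(8n)\ge1$. Let $x_1,\dots,x_m$ be any ordering of a set spanning fewer than $hm/4$ edges. Let $A_i$ be the set of vertices with fewer than $h$ neighbours among $x_1,\dots,x_{i-1}$. Let $L_i$ be the set of vertices of $A_i$ with fewer than $D$ neighbours in $A_i$. Then $L_i$ is determined by $x_1,\dots,x_{i-1}$, and $|L_i|<\varepsilon n$ by (2).

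If $x_i\notin A_i$, then $x_i$ sends at least $h$ edges to earlier vertices. This happens for at most $m/4$ indices.

If $x_i\in A_i\setminus L_i$, then $|N(x_i)\cap A_i|\ge D$. A given vertex belongs to $N(x_i)\cap A_i$ for at most $\lceil h\rceil\le2h$ indices. So this case happens for at most $2hn/D=m/4$ indices.

Thus $x_i\in L_i$ for at least $m/2$ indices. Choosing these indices first and then the vertices in order gives at most $2^m\varepsilon^{m/2}n^m$ sequences. ∎

### 3.3 Finding blue cherries

A *frame* for a colouring consists of a set $S\subseteq V_0$ with $|S|\ge n/25$ and two distinct parts $U,W\in\{V_1,V_2,V_3\}$, such that every vertex of $S$ has at least $np/9$ blue neighbours in each of $U$ and $W$.

Every colouring has a frame, possibly after swapping the names of the colours. Indeed, each vertex of $V_0$ has the same majority colour towards two of $V_1,V_2,V_3$. There are six choices of a colour and two parts, so (P1) and the pigeonhole principle give a frame. Swapping colours does not affect extendability, so we consider only colourings with a frame.

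For $A\subseteq S$ with $|A|\ge\gamma n$,
$$
\text{each of $U$ and $W$ has at least $\gamma n/40$ vertices with at least $\gamma np/40$ blue neighbours in $A$.} \tag{3}
$$
Otherwise, since all degrees are at most $2np$, that part would send at most $3\gamma n^2p/40<\gamma n^2p/9$ blue edges to $A$.

**Lemma 7.** *There is an absolute constant $\varepsilon_0\in(0,1)$ with the following property. Let $D=D(n)\gg1/p$. Fix a rule that constructs a graph $\Pi$ on $S$ from $S$, $W$ and the coloured graph $G-W$. Then a.a.s., for every colouring and frame for which $\Pi$ is $(\varepsilon_0,D)$-dense, there are $\Omega(Dn^2p^2)$ blue cherries with centre in $W$ and base in $\Pi$.*

*Proof.* Put $\alpha=1/1000$ and $m=\lceil\alpha np\rceil$, so that $m\ge8n/D$. Define $\varepsilon_0$ by $2e\sqrt{\varepsilon_0}/\alpha=e^{-2/\alpha^2}$.

Fix one of the three choices of $W$ and expose $G-W$. A.a.s. it has at most $n^2p$ edges, so there are at most $2^n2^{n^2p}$ possible graphs $\Pi$. Fix one that is $(\varepsilon_0,D)$-dense.

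Call $w\in W$ *poor* if some $m$ of its $G$-neighbours in $S$ span fewer than $Dm^2/(32n)$ edges of $\Pi$. These events are independent for different $w$. By Lemma 6, each has probability at most
$$
\frac{(2\sqrt{\varepsilon_0}\,np)^m}{m!}\le\Big(\frac{2e\sqrt{\varepsilon_0}}{\alpha}\Big)^m\le e^{-2np/\alpha}.
$$
So the probability that at least $\alpha n/2$ vertices are poor is at most $2^ne^{-n^2p}$. Since $4^n(2/e)^{n^2p}\to0$, a.a.s. this happens for none of the possible dense graphs $\Pi$.

By (3) with $A=S$, at least $\alpha n$ vertices of $W$ have at least $m$ blue neighbours in $S$. At least $\alpha n/2$ of them are not poor. Each of these is the centre of at least $Dm^2/(32n)=\Omega(Dnp^2)$ blue cherries with base in $\Pi$. ∎

## 4. Proof of Theorem 1(b) in the lower range

Take a valid colouring with a frame $(S,U,W)$. Join two vertices of $S$ in $\Pi$ if they are the ends of a three-edge path in $G-W$ coloured blue, red, blue.

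**The graph $\Pi$ is dense.** Let $A\subseteq S$ with $|A|\ge\varepsilon_0n$. Let $A'$ be the set of vertices of $U$ with at least $\varepsilon_0np/40$ blue neighbours in $A$. By (3) and (P2), $A'$ spans $\Omega(n^3p^3)$ red edges. So there are $\Omega(n^4p^4)$ paths $xuu'$ with $x\in A$ and $u,u'\in A'$, where $xu$ is blue and $uu'$ is red.

Some vertex $x$ starts $\Omega(n^3p^4)$ of these paths. By (P5), their other ends form a set $Z\subseteq A'$ of size $\Omega(n^3p^4)$. By (P3), the vertices of $Z$ have together $\Omega(\min\{n^4p^5,n\})=\Omega(n^4p^5)$ blue neighbours in $A$. All of these, except $x$ itself, are adjacent to $x$ in $\Pi$.

Thus $\Pi$ is $(\varepsilon_0,D)$-dense with $D=cn^4p^5$ for a constant $c>0$. Since $Dp=cd^2\to\infty$, Lemma 7 gives $\Omega(n^6p^7)$ five-cycles $wxuu'x'$ in which $uu'$ is red and the other four edges are blue.

**The second round.** For each such cycle, call $\{wu,wu'\}$ a *trap*. If both pairs of a trap lie in $G_2$, the colouring does not extend. Indeed, both are bases of blue cherries, so both must be red, and then $wuu'$ is a red triangle.

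By (P5), each trap arises from at most $14^2$ cycles, so there are $N=\Omega(n^6p^7)$ traps. Since $uu'$ must be an edge of $G$, (P1) shows that each pair belongs to at most $4np$ traps. The number of traps contained in $G_2$ therefore has mean $Nq^2$ and variance at most $Nq^2+8np\,Nq^3$. By Chebyshev's inequality, it is zero with probability at most
$$
\frac1{Nq^2}+\frac{8np}{Nq}.
$$
For $q\gg n^{-3}p^{-7/2}$ this is $o(1)$, because $Nq^2\to\infty$ and $Nq\gg n^3p^{7/2}\ge d\cdot np$. This proves (b) in the lower range. ∎

## 5. Proof of Theorem 1(b) in the upper range

It suffices to show that a.a.s. every valid colouring has $\Omega(n^6p^8)$ dangerous pairs. Then $G_2$ misses them all with probability $\exp(-\Omega(n^6p^8q))=o(1)$.

By passing to subsequences, we may assume that either $p\gg n^{-4/7}$ or $p=O(n^{-4/7})$. The second case needs the following proposition, proved in Section 6.

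**Proposition 8.** *Fix $\varepsilon\in(0,1)$ and let $n^{-3/5}\ll p=O(n^{-4/7})$. A.a.s. every valid colouring of $G$ whose red graph is not $(\varepsilon,n^{1/3})$-dense has $\Omega(n^6p^8)$ dangerous pairs.*

Take a valid colouring with a frame $(S,U,W)$. Put $\varepsilon=\varepsilon_0/2$ and
$$
r=\begin{cases}\varepsilon^3d/10&\text{if }p\gg n^{-4/7},\\ n^{1/3}&\text{if }p=O(n^{-4/7}).\end{cases}
$$
In both cases $r=\Omega(d)$ and $r^2p\to\infty$. We may assume that the red graph is $(\varepsilon,r)$-dense. In the first case this follows from (P2). In the second case, Proposition 8 handles all other colourings.

Join two vertices of $S$ in $\Pi$ if they form the base of a red cherry in $G-W$. Let $A\subseteq S$ with $|A|\ge\varepsilon_0n$. By (2), $A$ contains at least $\varepsilon n\binom r2$ red cherries. Since $nr^2=\Omega(n^5p^6)$ and $n^5p^6\gg n^6p^8$, (P4) shows that they have $\Omega(nr^2)$ distinct bases. Hence $\Pi$ is $(\varepsilon_0,cr^2)$-dense for a constant $c>0$.

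Lemma 7 now gives $\Omega(r^2n^2p^2)=\Omega(n^6p^8)$ blue cherries with base in $\Pi$. All their bases are dangerous, and by (P4) there are $\Omega(n^6p^8)$ distinct ones. ∎

## 6. Proof of Proposition 8

Completing a red cherry to a 4-cycle reveals either another red edge or a dangerous pair. We search for such cycles until the search is exhausted. Each red edge leads to many cycles, because $\lambda\to\infty$. At the end, therefore, most of the cycles found must have revealed dangerous pairs.

Write $G=G'\cup G''$, where $G'$ and $G''$ are independent copies of $G(n,p')$ and $(1-p')^2=1-p$. Thus $p/2\le p'\le p$. Let $T$ be the set of edges lying in triangles of $G'$. Since $\mathbb E|T|\le n^3p^3=n^6p^8/\lambda$, a.a.s. $|T|=o(n^6p^8)$. Also, a.a.s. $G'$ satisfies (P2) with $p'$ in place of $p$, and $G$ satisfies (P3) and (P5).

A *seed* is a pair $(X,R_0)$, where $X\subseteq V$ and $R_0$ is a set of edges of $T$ inside $X$. There are at most $2^{n+|T|}=e^{o(n^6p^8)}$ seeds. Given a seed and a colouring of $G$, set $R=R_0$ and run the following search.

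> **Search.** Take the first path $yuxv$ in $X$, in a fixed order, such that $yu,ux\in R$, $xv\in G'\setminus R$, and the pair $vy$ has not been queried. If there is none, stop. Otherwise query whether $vy\in G''$. If it is, call the query a *hit*, read the colours of $xv$ and $vy$, and add to $R$ whichever of them are red. Repeat.

**Step 1: long runs have many hits.** Fix a constant $c>0$. We claim that a.a.s., for every seed and every colouring, a run with $N\ge cn^6p^7$ queries has at least $Np'/8$ hits.

Fix $G'$, a seed and $N$. A run is determined by its sequence of answers, where each answer is either a miss or a hit with one of four colour patterns. A sequence with $k$ hits prescribes $k$ edges and $N-k$ non-edges of $G''$. So the probability that some colouring gives a run with $N$ queries and at most $Np'/8$ hits is at most
$$
\sum_{k\le Np'/8}\binom Nk(4p')^k(1-p')^{N-k}\le 8^{Np'/8}\Big(1-\frac{p'}2\Big)^N\le e^{-Np'/5}.
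$$
The first inequality uses $(4p')^k=8^k(p'/2)^k$ and the binomial theorem. As $Np'=\Omega(n^6p^8)$, a union bound over the seeds and the at most $n^2$ values of $N$ proves the claim.

The rest of the proof is deterministic. Fix a valid colouring and a set $A$ of at least $\varepsilon n$ vertices inside which all red degrees are below $n^{1/3}$.

**Step 2: choosing the seed.** Let $\delta>0$ be small in terms of $\varepsilon$. Starting from $A$, repeatedly delete a vertex that, within the current set, meets fewer than $\delta np$ edges of $G'$ or fewer than $\delta d$ red edges of $T$.

The vertices deleted for the first reason span at most $\delta n^2p$ edges of $G'$. Those deleted for the second reason span at most $\delta n^3p^3$ red edges of $T$, and hence at most that many edge-disjoint triangles of $G'$. By (P2) for $G'$, each of these two sets has fewer than $\varepsilon n/3$ vertices. So the remaining set $X$ has at least $\varepsilon n/3$ vertices.

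Let $R_0$ consist of the red edges of $T$ inside $X$, and run the search from $(X,R_0)$. Let $N$ be the number of queries, let $R$ be the final set, and let $\rho(y)$ be the degree of $y$ in $R$. All edges of $R$ are red and lie inside $A$, so
$$
\delta d\le\rho(y)<n^{1/3}\qquad\text{for all }y\in X. \tag{4}
$$

**Step 3: the run is long.** Fix $y\in X$. There are at least $\rho(y)(\delta d-1)$ paths $yux$ in $R$. By (P5), they have $\Omega(\rho(y)d)$ distinct ends $x$. Each such $x$ has at least $\delta np-n^{1/3}\ge\delta np/2$ neighbours $v\in X$ in $G'\setminus R$. By (P3), we obtain $\Omega(\min\{\rho(y)\,d\,np,\;n\})$ distinct vertices $v$.

For each such $v\ne y$, the walk $yuxv$ is a path, since $ux\in R$ and $xv\notin R$. As the search has stopped, $vy$ was queried. Summing over $y$ counts each query at most twice. Since $d\,np^2=\lambda$, we get
$$
Np=\Omega\Big(\sum_{y\in X}\min\{\lambda\rho(y),\,np\}\Big). \tag{5}
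$$

This has two consequences.

- We have $\lambda d=np\cdot n^4p^7=O(np)$. By (4), each term of (5) is $\Omega(\lambda d)$. Hence $Np=\Omega(n\lambda d)=\Omega(n^6p^8)$, and Step 1 applies with a suitable constant $c$.
- By (4) again, each term of (5) is at least $\rho(y)\min\{\lambda,n^{2/3}p\}$, and this minimum tends to infinity. Hence $|R|=o(Np)$.

**Step 4: most hits give dangerous pairs.** At most $|R|$ hits have $vy$ red, because no pair is queried twice. At most $|R|$ hits have $xv$ red, because such a hit moves $xv$ into $R$. The number of hits with both edges blue is therefore at least
$$
Np'/8-2|R|=\Omega(Np)=\Omega(n^6p^8).
$$
For each of these, $xy$ is dangerous: it is the base of the red cherry $xuy$ and the blue cherry $xvy$. The queried pair joins a vertex of this dangerous pair to one of its at most $14$ common neighbours. So each dangerous pair accounts for at most $28$ hits, and there are $\Omega(n^6p^8)$ dangerous pairs.

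This proves Proposition 8 and completes the proof of Theorem 1. ∎
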